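\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\calD}{\mathscr D}
\newcommand{\calE}{\mathscr E}
\newcommand{\calW}{\mathscr W}
\newcommand{\calX}{\mathscr X}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Vanishing of Real Regulators]{Vanishing of Real Regulators on Products of Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
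We give a short proof that the real regulator $r_{k,1}$ on a product of $n$ very general elliptic curves annihilates every K\"unneth component with at least four factors $H^1$. This contains a theorem of Chen and Lewis and removes its hypothesis on the Chow groups of products of Kummer surfaces. In particular, the Hodge-$\calD$-conjecture fails on such a product for $3\le k\le n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$. A class in Bloch's higher Chow group $\CH^k(X,1)$ \cite{Blo86} is represented by a finite sum
$$
\xi=\sum_\nu (f_\nu,Z_\nu)\qquad\text{with}\qquad \sum_\nu \DIV(f_\nu)=0,
$$
where $Z_\nu\subset X$ is irreducible of codimension $k-1$ and $f_\nu\in\CC(Z_\nu)^\times$. Throughout, we put $q=n-k+1$. The {\em real regulator}
$$
r_{k,1}:\CH^k_\RR(X,1)=\CH^k(X,1)\otimes\RR\longrightarrow H^{k-1,k-1}(X,\RR)=H^{q,q}(X,\RR)^\vee
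$$
is defined by
$$
r_{k,1}(\xi)(\alpha)=\sum_\nu\int_{Z_\nu}\log|f_\nu|\,\alpha
$$
for closed $(q,q)$-forms $\alpha$.

Beilinson's Hodge-$\calD$-conjecture asks for the surjectivity of $r_{k,1}$. Over $\CC$ the answer depends on $X$. It is negative for very general surfaces of degree at least $5$ in $\PP^3$ \cite{MS97}, and positive for general K3 surfaces, Abelian surfaces and products of two elliptic curves \cite{CL05}.

Now let $X=E_1\times\dots\times E_n$ be a product of elliptic curves, and let
$$
T_m=\sum_{\substack{I\subset\{1,\dots,n\}\\ |I|=m}}\ \bigotimes_{i\in I}H^1(E_i)\otimes H^{2q-m}\Big(\prod_{i\notin I}E_i\Big)\subset H^{2q}(X)
$$
be the sum of the K\"unneth components with at least $m$ factors $H^1$. Chen and Lewis conjectured \cite[Conjecture 1.1]{CL23} that, for very general $E_i$,
\begin{equation}\label{E:CL}
r_{k,1}(\CH^k_\RR(X,1))\subset T_{2r+2}^\perp\qquad\text{whenever } 3\le k\le 2r+1.
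\end{equation}
Their main theorem \cite[Theorem 1.2]{CL23} says that \eqref{E:CL} holds provided that the Chow groups of certain products of Kummer surfaces have a K\"unneth decomposition. For $(k,r,n)=(3,1,4)$, they deduce this hypothesis from a form of the Bloch-Beilinson conjecture. We show that it can be dropped.

\begin{Theorem}\label{T:MAIN}
Let $E_1,\dots,E_n$ be complex elliptic curves whose $j$-invariants are algebraically independent over $\QQ$, and let $X=E_1\times\dots\times E_n$. Then, for every $k$,
$$
r_{k,1}(\CH^k_\RR(X,1))\subset T_4^\perp.
$$
\end{Theorem}

The condition on the $j$-invariants excludes only countably many hypersurfaces, and $T_{2r+2}\subset T_4$ for $r\ge1$. So Theorem \ref{T:MAIN} gives \eqref{E:CL} for all $k$, $r$ and $n$.

The proof in \cite{CL23}, which builds on \cite{CL06}, passes to Kummer surfaces, constructs and resolves a complete family of them, and extends the cycle over all of its fibers. The K\"unneth hypothesis is needed for this extension, whose purpose is to make the regulator flat so that monodromy applies. We keep the general plan of spreading out the cycle and using monodromy, but we obtain flatness from a local computation. The point is that the holomorphic form $dx+\tau\,dy$ on an elliptic curve has degree one in the period $\tau$.

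The idea of proving flatness locally is due to Green and Voisin \cite{Gre89}. It was developed by Nori \cite{Nor93}, applied to $K_1$ by Collino \cite{Col97} and M\"uller-Stach \cite{MS97}, and worked out for variations of odd weight over locally symmetric varieties by Keast and Kerr \cite{KK18}. Our computation is an explicit instance of that idea, in which we apply Picard-Fuchs operators to a regulator period, as in \cite{dAMS02}. We do not use the results of these papers, and we need neither Deligne cohomology nor the theory of normal functions.

In section \ref{S:SPREAD} we spread out the cycle, and in section \ref{S:FOUR} we prove Theorem \ref{T:MAIN}. Section \ref{S:HD} records the consequence for the Hodge-$\calD$-conjecture.

\section{Spreading of Higher Chow Cycles}\label{S:SPREAD}

Only four of the curves will vary, and the remaining factors play no role. So in this section we take
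\begin{equation}\label{E:X}
X=E_1\times E_2\times E_3\times E_4\times Y,
\end{equation}
where $Y$ is a smooth projective variety of dimension $n-4$ defined over an algebraically closed field $K\subset\CC$, and the $j$-invariants of $E_1,\dots,E_4$ are algebraically independent over $K$.

Let $B=\PP^1\setminus\{0,1,\infty\}$ be the base of the Legendre family $y^2=x(x-1)(x-t)$. A morphism $S\to B^4$ gives four families of elliptic curves $\calE_i/S$, and hence a family
$$
p:\calX=(\calE_1\times_S\calE_2\times_S\calE_3\times_S\calE_4)\times Y\longrightarrow S.
$$
Recall that the push-forward of currents by a proper holomorphic map commutes with $\partial$, $\bar\partial$ and complex conjugation, and that $p_*$ lowers the type by $(n,n)$. All that we need from a higher Chow cycle is the following current.

\begin{Proposition}\label{P:SPREAD}
For every $\xi\in\CH^k(X,1)$, there exist a smooth connected variety $S$, a smooth morphism $S\to B^4$, a point $o\in S$ with $\calX_o=X$, and a real current $R$ of type $(k-1,k-1)$ on $\calX$ with these properties.
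\begin{enumerate}
\item $\partial\bar\partial R=0$.
\item If $U\subset S$ is an analytic open set and $\alpha$ is a smooth form on $p^{-1}(U)$, then $p_*(R\wedge\alpha)$ is a smooth form on $U$.
\item If moreover $o\in U$, $\alpha$ has type $(q,q)$ and $\alpha|_X$ is closed, then the function $p_*(R\wedge\alpha)$ takes the value $r_{k,1}(\xi)(\alpha|_X)$ at $o$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Choose Legendre parameters $t_1,\dots,t_4$ for the curves. They are algebraically independent over $K$. Write $\xi=\sum(f_\nu,Z_\nu)$, and choose resolutions $\mu_\nu:W_\nu\to Z_\nu\subset X$ such that the divisor of $f_\nu$ on $W_\nu$ has simple normal crossing support. These data are defined over a finitely generated $K$-algebra $A\subset\CC$ containing all $t_i$ and $1/(t_i(t_i-1))$.

Let $S=\Spec(A\otimes_K\CC)$, which is irreducible because $K$ is algebraically closed. The $t_i$ define a dominant morphism $S\to B^4$, and the inclusion $A\subset\CC$ defines a point $o\in S$. We obtain $S$-morphisms $\mu_\nu:\calW_\nu\to\calX$ and rational functions $f_\nu$ on $\calW_\nu$, which restrict to the given data over $o$. After inverting a nonzero element of $A$, which does not remove $o$, we may assume that
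\begin{itemize}
\item $S\to B^4$ is smooth;
\item $\calW_\nu/S$ is smooth and projective, and $\DIV(f_\nu)$ is supported on a relative normal crossing divisor;
\item $\sum(\mu_\nu)_*\DIV(f_\nu)=0$ as a cycle on $\calX$.
\end{itemize}
Indeed, each condition holds over the generic point of $\Spec A$.

Define $R=\sum(\mu_\nu)_*\log|f_\nu|$. The Poincar\'e-Lelong formula \cite[Chapter 3, \S2]{GH78} says that $(\sqrt{-1}/\pi)\,\partial\bar\partial\log|f_\nu|$ is the current of integration over $\DIV(f_\nu)$. So the third condition gives (1).

By the second condition, $\calW_\nu$ has local coordinates $(w,s)$, with $s$ a coordinate system on $S$, in which $f_\nu$ is a unit times a monomial in the $w_a$. A partition of unity then expresses $p_*(R\wedge\alpha)$ as a locally finite sum of integrals over $w$ of smooth compactly supported forms, each multiplied by $1$ or by some $\log|w_a|$. These multipliers are locally integrable and independent of $s$. Differentiating under the integral sign gives (2), and setting $s=o$ gives (3).
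\end{proof}

\section{Products of Four Elliptic Curves}\label{S:FOUR}

Let $dz_i$ be a nonzero holomorphic form on $E_i$. Theorem \ref{T:MAIN} reduces to the vanishing of one kind of integral.

\begin{Theorem}\label{T:FOUR}
Let $X$ be as in \eqref{E:X}. Then
\begin{equation}\label{E:VANISH}
r_{k,1}(\xi)(dz_1\wedge dz_2\wedge d\bar z_3\wedge d\bar z_4\wedge\eta)=0
\end{equation}
for all $\xi\in\CH^k(X,1)$ and all closed $(q-2,q-2)$-forms $\eta$ on $Y$.
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{T:MAIN}, given Theorem \ref{T:FOUR}]
Over $\CC$, the space $T_4$ is spanned by the monomials in the $dz_i$ and $d\bar z_i$ in which at least four indices occur exactly once. Only those of type $(q,q)$ can pair nontrivially with $H^{k-1,k-1}(X)$. In such a monomial, the indices that occur once are divided equally between the $dz$'s and the $d\bar z$'s. Up to sign and renumbering, it therefore has the form in \eqref{E:VANISH}, with $Y=E_5\times\dots\times E_n$. Take for $K$ the algebraic closure of $\QQ(j(E_5),\dots,j(E_n))$ in $\CC$.
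\end{proof}

Let us prove Theorem \ref{T:FOUR}. By linearity, we may assume that $\eta$ is real. Fix $S$, $o$ and $R$ as in Proposition \ref{P:SPREAD}, and pull $\eta$ back to $\calX$.

Locally on $S$, a choice of oriented bases of homology identifies the fibers of $\calE_i/S$ with $\CC/(\ZZ+\ZZ\tau_i)$, where $\tau_i$ is a holomorphic function. The period of the Legendre family is a local coordinate on $B$, and $S\to B^4$ is smooth. So $\tau_1,\dots,\tau_4$ are part of a local coordinate system on $S$.

Write the coordinate on $\CC$ as $z_i=x_i+\tau_iy_i$ with $x_i$ and $y_i$ real. Then $dx_i$ and $dy_i$ are closed real forms on the total space, on which a change of basis acts through $\SL_2(\ZZ)$. Hence the sixteen forms
$$
e_I=\epsilon_1\wedge\epsilon_2\wedge\epsilon_3\wedge\epsilon_4,\qquad
\epsilon_i=\begin{cases}dy_i&\text{if } i\in I,\\ dx_i&\text{if } i\notin I,\end{cases}
\qquad I\subset\{1,2,3,4\},
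$$
span a complex local system $V$ on $S$. Restriction to the fibers identifies it with the local system of the groups $H^1(E_1)\otimes\dots\otimes H^1(E_4)$. A {\em section} of $V$ will mean a combination of the $e_I$ whose coefficients are smooth functions on an open subset of $S$. It is {\em flat} if the coefficients are locally constant. We use the same words for $V^\vee$.

The form
$$
\theta_i=dx_i+\tau_i\,dy_i=dz_i-y_i\,d\tau_i
$$
has type $(1,0)$ on the total space and restricts to $dz_i$ on the fibers. Put
$$
\phi=\theta_1\wedge\theta_2\wedge\bar\theta_3\wedge\bar\theta_4,
$$
and define a section $\rho$ of $V^\vee$ by
$$
\rho(\psi)=p_*(R\wedge\psi\wedge\eta).
$$
By Proposition \ref{P:SPREAD}(3), we have to show that $\rho(\phi)$ vanishes at $o$. The main step is the following.

\begin{Proposition}\label{P:FLAT}
There is a flat section $u$ of $V^\vee$ over all of $S$ such that $\rho(\phi)=u(\phi)$ wherever $\phi$ is defined.
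\end{Proposition}

Granting this, we conclude by monodromy. Since $S\to B^4$ is dominant, some locally closed subvariety of $S$ is a connected finite \'etale cover of a dense Zariski open set $B'\subset B^4$. As $\pi_1(B')\to\pi_1(B^4)$ is onto, the image of $\pi_1(S)$ has finite index in $\pi_1(B)^4$. The monodromy group of the Legendre family has finite index in $\SL_2(\ZZ)$. So, for some $N>0$, the vector $u(o)$ is fixed by
$$
\begin{pmatrix}1&N\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\N&1\end{pmatrix}
$$
acting on the first factor of $V_o^\vee\cong\CC^2\otimes\CC^8$. These two matrices have no common fixed vector other than $0$. Hence $u(o)=0$, and \eqref{E:VANISH} follows.

\begin{proof}[Proof of Proposition \ref{P:FLAT}]
We construct $u$ on a coordinate polydisk $U\subset S$ whose first four coordinates are the $\tau_i$, and then check that it does not depend on any choice. For a section $v$ of $V^\vee$, write $\bar v(\psi)=\overline{v(\bar\psi)}$.

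For a section $\psi$ of $V$, consider the $1$-form
$$
\lambda(\psi)=p_*(\partial R\wedge\psi\wedge\eta).
$$
It is linear in $\psi$ over the smooth functions on $U$. It is smooth by Proposition \ref{P:SPREAD}(2), being equal to $\partial(\rho(\psi))-p_*(R\wedge\partial(\psi\wedge\eta))$. Since $\partial R$, $e_I$ and $\eta$ are closed, and $R$, $e_I$ and $\eta$ are real, we have
$$
d(\lambda(e_I))=0\qquad\text{and}\qquad d(\rho(e_I))=\lambda(e_I)+\overline{\lambda(e_I)}.
$$
By the Poincar\'e lemma, there is thus a section $v$ of $V^\vee$ on $U$ with
\begin{equation}\label{E:V}
d(v(e_I))=\lambda(e_I)\ \text{ for all } I,\qquad v+\bar v=\rho.
\end{equation}
It is unique up to adding a flat section $b$ with $b+\bar b=0$.

Now let
$$
\omega=\theta_1\wedge\theta_2\wedge\theta_3\wedge\theta_4=\sum_I\tau^Ie_I,\qquad \tau^I=\prod_{i\in I}\tau_i.
$$
Differentiating the coefficients gives sections $\omega_i=\partial\omega/\partial\tau_i$ and $\omega_{ij}=\partial^2\omega/\partial\tau_i\partial\tau_j$ of $V$, with $\omega_{ii}=0$. If $\psi$ is $\omega$ or $\omega_i$, then three of its four factors have type $(1,0)$. Every component of $\partial R\wedge\psi\wedge\eta$ then has antiholomorphic degree at most
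$$
(k-1)+1+(q-2)=n-1,
$$
and so is killed by $p_*$. Thus $\lambda(\omega)=\lambda(\omega_i)=0$. By \eqref{E:V} and the Leibniz rule,
\begin{equation}\label{E:DIFF}
d(v(\omega))=\sum_i v(\omega_i)\,d\tau_i,\qquad
d(v(\omega_i))=\sum_j v(\omega_{ij})\,d\tau_j.
\end{equation}

So $g=v(\omega)$ is a holomorphic function of $\tau_1,\dots,\tau_4$ alone, and
$$
\frac{\partial^2g}{\partial\tau_i^2}=v(\omega_{ii})=0\qquad\text{for } i=1,2,3,4.
$$
Therefore $g=\sum c_I\tau^I$ for unique constants $c_I$. In other words, there is a unique flat section $c$ of $V^\vee$ with
\begin{equation}\label{E:C}
v(\omega)=c(\omega).
\end{equation}
Differentiating \eqref{E:C} twice and using \eqref{E:DIFF}, we find that $v$ and $c$ also agree on all $\omega_i$ and $\omega_{ij}$. Since $\bar\theta_i=\theta_i+(\bar\tau_i-\tau_i)\,dy_i$, both $\phi$ and $\bar\phi$ are combinations of $\omega$, the $\omega_i$ and the $\omega_{ij}$ with smooth coefficients. Hence
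$$
\rho(\phi)=v(\phi)+\overline{v(\bar\phi)}=c(\phi)+\overline{c(\bar\phi)}=u(\phi),\qquad\text{where } u=c+\bar c.
$$

Finally, the conditions \eqref{E:V} do not depend on the bases of homology. Neither does \eqref{E:C}, because $\omega$ spans the line of classes of type $(4,0)$ in each fiber of $V$. Replacing $v$ by $v+b$ replaces $c$ by $c+b$, which leaves $u$ unchanged. Both uniqueness statements remain valid on smaller open sets, so the local sections $u$ glue to a flat section over $S$.
\end{proof}

This completes the proofs of Theorems \ref{T:FOUR} and \ref{T:MAIN}.

\section{The Hodge-\texorpdfstring{$\calD$}{D}-Conjecture}\label{S:HD}

\begin{Corollary}\label{C:HD}
For $X$ as in Theorem \ref{T:MAIN} and $3\le k\le n-1$, the real regulator $r_{k,1}$ is not surjective.
\end{Corollary}

\begin{proof}
The inequalities say that $0\le q-2\le n-4$. So $E_5\times\dots\times E_n$ carries a nonzero class of type $(q-2,q-2)$, and $T_4\cap H^{q,q}(X)\ne0$. By Poincar\'e duality, $T_4^\perp$ does not contain $H^{k-1,k-1}(X,\RR)$.
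\end{proof}

This range contains the range $2n\ge3k-1\ge8$ of \cite{CL23}. The reader should be aware that the earlier preprint \cite[Theorem 5.1]{GLMS21} asserts that $r_{3,1}$ is surjective for a general product of four elliptic curves. That assertion is incompatible with the conjecture of Chen and Lewis, and Corollary \ref{C:HD} contradicts it.

\end{document}
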